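# First-Order Logic with Regular Reachability Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separator logic extends first-order logic (FO) by predicates that test whether two vertices remain connected after a bounded number of vertex deletions. We study the logic $\mathrm{FO+reach}(\mathcal A)$, in which the connecting walk must also be read by a finite automaton $\mathcal A$, and we classify its model-checking problem for every $\mathcal A$. There are four cases, and it is decidable which one applies. Depending on $\mathcal A$, the problem is fixed-parameter tractable on nowhere dense classes, on classes excluding a topological minor, on classes excluding a minor, or on classes of bounded treewidth. In the last three cases it is $\mathrm{AW}[\star]$-hard on, respectively, a class of bounded expansion, graphs of maximum degree 3, and planar graphs of maximum degree 4. The second case includes parity and labels from any finite group, and so gives a meta-theorem that covers odd cycle transversal. The algorithms come from a general theorem: first-order logic with directed reachability under vertex deletions has fixed-parameter tractable model checking on every weakly sparse class on which it is monadically dependent.

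## 1 Introduction

An algorithmic meta-theorem trades the strength of a logic against the generality of its inputs. Monadic second-order logic (MSO) can be evaluated efficiently on graphs of bounded treewidth [10]. First-order logic can be evaluated efficiently on nowhere dense classes [15] and, by a recent theorem of Dreier, Mählmann and Toruńczyk, on all monadically dependent classes [13]. Many problems of parameterized algorithmics need more than FO and much less than MSO.

For such problems Schirrmacher, Siebertz and Vigny [22], and independently Bojańczyk [5], introduced *separator logic*. Its predicates say that $x$ and $y$ are connected after the deletion of $z_1,\dots,z_k$. Model checking is fixed-parameter tractable on classes that exclude a topological minor [19]. The same is now known for disjoint-paths logic [14, 21] and for certain fragments of counting MSO [20].

Neither separator logic nor disjoint-paths logic expresses bipartiteness [22]. The authors of [22] asked which further predicates can be added without losing tractability, and they proposed regular path queries. They observed that the simplest such queries express odd cycle transversal, and they expected general ones to be intractable beyond bounded treewidth. The closest result so far is due to Mählmann et al. [18]. They prove that connectivity inside one specified subgraph is tractable on classes that exclude a minor, and that some simple regular constraints on two edge colours push the boundary down to bounded treewidth. This leaves open which regular constraints are tractable, and on which classes.

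In Section 3 we answer this question for every finite automaton. The answer depends on three properties of the automaton: whether a periodic run can retrace its steps, whether two runs can cross without one absorbing the other, and whether a cyclic run can spread over a whole connected component. They divide the automata into four types, whose tractable classes are the nowhere dense, topological-minor-free, minor-free and bounded-treewidth classes. The tractability theorems for separator logic [19] and for connectivity in a subgraph [18] correspond to automata with one state.

In Section 4 we study the underlying logic of directed reachability. We prove that on weakly sparse classes monadic dependence of this logic implies tractability. This does not follow from [13], because the predicates have unbounded arity and writing them down takes time $n^{k+2}$. We prove a locality theorem that holds in all digraphs, and we characterize monadic dependence by a property that we call *separability*.

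Several ideas in that section come from earlier work. Separability is modelled on the flip-separability of Bonnet et al. [6]. The polynomial bound on the number of types, and its use in model checking, are due to [13]. We also use the passage from low-congestion flows to minors [4, 16], reweighting with $\varepsilon$-nets [8], and ball growing [3].

In Section 5 we establish separability for the tractable automata, which completes the classification. The graph minor structure theorem is not needed.

## 2 Preliminaries

**Graphs.** Let $\Sigma$ be a finite alphabet with an involution $a\mapsto\bar a$. A *$\Sigma$-graph* has a finite vertex set and an irreflexive binary relation $E_a$ for each $a\in\Sigma$, where $E_{\bar a}$ is the converse of $E_a$. Letters with $\bar a=a$ model undirected edges. A $\Sigma$-graph may also carry *colours*, that is, unary predicates. Homomorphisms preserve the relations $E_a$ and ignore colours.

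Adjacency, closed neighbourhoods $N[X]$, minors and similar notions refer to the underlying simple graph. A class is *weakly sparse* if it excludes some $K_{s,s}$ as a subgraph. In a digraph $D$, we write $R^+(x,Z)$ for the set of vertices reachable from $x$ in $D-Z$, and $R^-(x,Z)$ for the set of vertices that reach $x$ in $D-Z$. Both are empty if $x\in Z$. Throughout, $\mathrm{poly}(n)$ is a polynomial of absolute degree.

**Set systems.** The *trace* of a set on $X$ is its intersection with $X$. By the Sauer–Shelah lemma, a set system of VC-dimension $d$ has at most $(|X|+1)^d$ traces on $X$. Conversely, a polynomial bound on the number of traces bounds the VC-dimension. An *$\varepsilon$-net* for a probability measure is a set that meets every member of measure at least $\varepsilon$.

**Fact 2.1** (see [7]). A set system of VC-dimension $d$ has $(1/s)$-nets of size $O_d(s^2)$. Suppose that it has $n$ points and that its traces on any $X$ can be listed in time $O((|X|+2)^d)\,\mathrm{poly}(n)$. Then such a net can be computed deterministically in time $O_d(s^{O(d)})\,\mathrm{poly}(n)$.

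Rational weights reduce to the uniform measure by rounding to a multiset of at most $2n$ points.

**Fact 2.2.** Let $D$ be a digraph and $K\in\mathbb N$.

1. (Important separators, see [9].) Let $x\notin Y$, and call $Z$ a *cut* if $x\notin Z$, $|Z|\le K$ and $R^+(x,Z)\cap Y=\emptyset$. In time $4^K\mathrm{poly}(n)$ one can list at most $4^K$ cuts such that every cut $Z$ satisfies $R^+(x,Z)\subseteq R^+(x,Z')$ for a listed $Z'$.
2. ([2].) The strong components of the digraphs $D-Z$ with $|Z|\le K$ form a set system of VC-dimension $O(K)$.

**Logic.** Model checking is *fixed-parameter tractable* (FPT) if one algorithm solves it in time $f(|\varphi|)\,\mathrm{poly}(n)$. When we speak of a class of undirected graphs, the inputs are all coloured $\Sigma$-graphs whose underlying graph is in the class.

A formula $\varphi(\bar x,\bar y)$ is *dependent* on a class if the sets $\{\bar a:\varphi(\bar a,\bar b)\}$ have bounded VC-dimension over the class. A logic is *monadically dependent* on a class if each of its formulas, possibly with additional colours, is dependent on all colourings of members of the class. We use the following theorem of Shelah.

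**Fact 2.3** (see [23, Chapter 2]). If all first-order formulas $\varphi(x,\bar y)$ with a single variable $x$ are dependent on a class of structures, then all first-order formulas are.

## 3 Regular separator logic

An *automaton* is a pair $\mathcal A=(Q,\delta)$ with $Q$ finite and $\delta\subseteq Q\times\Sigma\times Q$. For a $\Sigma$-graph $G$, the digraph $G\times\mathcal A$ has *nodes* $V(G)\times Q$. It has an arc from $(u,p)$ to $(v,p')$ if $(u,v)\in E_a$ and $(p,a,p')\in\delta$ for some $a$. Its walks are called *runs*. Homomorphisms of $\Sigma$-graphs map runs to runs.

**Definition 3.1.** The logic $\mathrm{FO+reach}(\mathcal A)$ extends FO by the atoms $\mathrm{reach}_{p,p'}(x,y,z_1,\dots,z_k)$ for $p,p'\in Q$ and $k\ge0$. Such an atom holds if $(G-\{z_1,\dots,z_k\})\times\mathcal A$ contains a run from $(x,p)$ to $(y,p')$.

As usual for regular path queries, the witnessing walk may repeat vertices.

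### 3.1 Expressive power of regular separator logic

**Example 3.2.** One state that reads all letters gives separator logic. One state that reads a subalphabet closed under the involution gives connectivity in a subgraph. One state that reads a single letter $a\ne\bar a$ gives directed reachability. With the latter we can express, for instance, the existence of a directed feedback vertex set of size $k$.

**Example 3.3.** Let $\lambda$ be any map from $\Sigma$ to a finite group. Take the group elements as states, with transitions $(g,a,g\lambda(a))$. The predicates then specify the product of the labels along a walk. For the group $\mathbb Z_2$ and $\lambda\equiv1$, the sentence
$$\exists z_1\dots\exists z_k\,\forall x\ \neg\mathrm{reach}_{0,1}(x,x,z_1,\dots,z_k)$$
says that there is an odd cycle transversal of size at most $k$. Group feedback vertex set is expressed in the same way. By relativizing as in [22], we can also express elimination distance to the bipartite graphs that satisfy a given sentence.

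An *island* of $G$ is the projection to $V(G)$ of a strong component of $G\times\mathcal A$. Islands are connected. For a nonempty word $w$, the *$w$-line* is the two-way infinite path labelled $\cdots www\cdots$. We write $v_i$, $i\in\mathbb Z$, for its vertices between consecutive copies of $w$.

**Definition 3.4.** The automaton $\mathcal A$ is

- *retraceable* if, whenever a nonempty word $w$ labels a closed walk of $\mathcal A$ at $p$, the $w$-line has a run from $(v_1,p)$ to $(v_0,p)$;
- *laminar* if in every $\Sigma$-graph any two islands are disjoint or nested;
- *spanning* if in every $\Sigma$-graph every island is a single vertex or a connected component.

Spanning automata are laminar, and acyclic automata are retraceable and spanning. Hence every automaton belongs to exactly one row of the following table.

**Theorem 3.5.** *The model-checking problem for $\mathrm{FO+reach}(\mathcal A)$ behaves as follows, and it is decidable which row applies.*

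| | $\mathcal A$ is | FPT on every class | $\mathrm{AW}[\star]$-hard on |
|---|---|---|---|
| 1 | acyclic | that is nowhere dense | all graphs |
| 2 | retraceable and spanning, not acyclic | that excludes a topological minor | a class of bounded expansion |
| 3 | retraceable and laminar, not spanning | that excludes a minor | graphs of maximum degree 3 |
| 4 | not retraceable or not laminar | of bounded treewidth | planar graphs of maximum degree 4 |

*In rows 2 and 3, with $K_h$ excluded, the running time is $f(|\varphi|,h,\mathcal A)\,\mathrm{poly}(n)$ for a computable $f$.*

In Example 3.3 every arc of $G\times\mathcal A$ lies on a cycle, obtained by repeatedly traversing its edge back and forth. So these automata belong to row 2. For the same reason, a disjoint union of such automata over a chain $\Sigma_1\subseteq\dots\subseteq\Sigma_m$ of involution-closed subalphabets is retraceable and laminar. Two incomparable subalphabets give row 4, and so does directed reachability.

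The algorithms for rows 2 and 3 are instances of our second main result, which applies to every automaton.

**Theorem 3.6.** *Let $\mathscr C$ be a weakly sparse class of $\Sigma$-graphs on which $\mathrm{FO+reach}(\mathcal A)$ is monadically dependent. Then model checking $\mathrm{FO+reach}(\mathcal A)$ is FPT on $\mathscr C$.*

The class $\mathscr C$ need not be hereditary, and no decomposition is required as input.

### 3.2 The limits of regular separator logic

**Lemma 3.7.** *The lower bounds in Theorem 3.5 hold.*

*Proof.* FO model checking on graphs is $\mathrm{AW}[\star]$-complete [12], which gives row 1. For the other rows it suffices to turn a graph $H$ on $\{1,\dots,n\}$, in polynomial time, into a coloured $\Sigma$-graph in which a fixed formula defines $H$. We use colours to name the kinds of vertices below, and we write $x\leadsto_p y$ for $\mathrm{reach}_{p,p}(x,y)$.

*Row 2.* Let a nonempty word $w$ label a closed walk at $p$. Replace every edge $ij$ of $H$ by a midpoint and two paths labelled $w^n$, leading from the midpoint to $i$ and to $j$. Distinct original vertices $x,y$ are adjacent in $H$ exactly if, after deleting $x$ and $y$, some midpoint reaches no original vertex from state $p$ to state $p$. The graphs obtained from $n$-vertex graphs by subdividing each edge at least $n$ times form a class of bounded expansion.

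*Row 3.* Some $\Sigma$-graph $G$ has an island $I$ with $|I|\ge2$ and an $a$-edge from some $v\in I$ to some $x\notin I$. Let $w$ label a nonempty closed run at a node $(v,p)$ of the corresponding strong component.

For each vertex $i$ of $H$ take a path labelled $w^n$, with marked vertices $v_{i,0},\dots,v_{i,n}$ delimiting the copies of $w$. For each edge $ij$ add a connector vertex, with $a$-edges to it from $v_{i,j}$ and $v_{j,i}$. This graph has maximum degree 3. It maps homomorphically to $G$, with marked vertices going to $v$ and connectors to $x$.

A run from state $p$ to state $p$ between marked vertices maps to a closed run at $(v,p)$, so it avoids the connectors. Thus $v_{i,0}\leadsto_p v_{i',j}$ holds exactly if $i=i'$. Together with the connectors, this defines $H$.

*Row 4.* We use a subdivided $n\times n$ grid, and call its original vertices *crossings*. It suffices to define "same row" and "same column" on crossings. Then $H$ is defined by colouring the diagonal and the crossings $(i,j)$ with $ij\in E(H)$.

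Suppose that $\mathcal A$ is not laminar. Some $G$ has incomparable islands $I,I'$ with a common vertex $v$. In the first strong component choose a closed run at a node $(v,p)$ that visits a vertex of $I\setminus I'$, and let $w$ be its label. Choose $p'$ and $w'$ symmetrically. Label the horizontal segments of the grid by $w$ and the vertical ones by $w'$. The grid maps to $G$, with crossings going to $v$.

A run from $p$ to $p$ between crossings maps into $I$, so it cannot traverse a vertical segment. Hence $x\leadsto_p y\vee y\leadsto_p x$ defines "same row". The state $p'$ gives "same column".

Suppose that $\mathcal A$ is not retraceable, as witnessed by $w$ and $p$. Label all segments by $w^{|Q|}$, directed rightwards and upwards. The grid maps homomorphically to the $w$-line. We claim that $\leadsto_p$ is the product order on crossings. Clearly it contains that order.

Any other run from $p$ to $p$ between crossings traverses some segment backwards. Among its first visits to the $|Q|+1$ vertices that delimit the copies of $w$ in this segment, two have the same state. On the $w$-line we obtain a run from some $(v_i,p)$ to some $(v_j,p)$ containing a subrun that moves left by a multiple of the period and returns to its state. Repeating this subrun yields a run from $(v_i,p)$ to $(v_l,p)$ with $l<i$. Continuing forwards to $(v_{i-1},p)$ gives a contradiction.

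Finally, two crossings are in the same row exactly if the same crossings of the last column lie above them in the product order. Columns are symmetric. ∎

The *behaviour* of a nonempty word $w$ is the reachability relation among the $2|Q|$ nodes over the two ends of the path labelled $w$. The behaviours form a finite semigroup under concatenation. Replacing a factor of a path by a word with the same behaviour does not change reachability among nodes outside the interior of that factor.

**Lemma 3.8.** *The properties in Definition 3.4 are decidable.*

*Proof.* The condition for retraceability is the same for $w$ and for its powers. So it suffices to consider words with idempotent behaviour, and for these the $w$-line can be replaced by the path $www$. The test then depends only on the behaviour of $w$ and on the transition relation of $w$ in $\mathcal A$. These pairs form a computable finite semigroup.

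If $\mathcal A$ is not laminar, then the two closed runs in the proof of Lemma 3.7 give a counterexample that consists of two cycles sharing a vertex. If $\mathcal A$ is not spanning, we likewise get a cycle with a pendant edge. Being a counterexample is expressible in MSO, and the MSO theory of $\Sigma$-graphs of treewidth at most 2 is decidable [10]. ∎

## 4 Directed separator logic

A *network* is a $\Sigma$-graph with a distinguished letter, whose edges we call *arcs*. *Directed separator logic* extends FO by the atoms $\mathrm{reach}(x,y,z_1,\dots,z_k)$, which mean $y\in R^+(x,\{z_1,\dots,z_k\})$ in the digraph of arcs.

Every automaton reduces to this case. Let $G^{\mathcal A}$ be the network on $V(G)\times Q$ with the arcs of $G\times\mathcal A$. It has a copy of $G$ on each layer $V(G)\times\{p\}$, a colour for each layer, and a further letter that joins distinct nodes of the same fibre $\{v\}\times Q$.

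**Lemma 4.1.** *Model checking $\mathrm{FO+reach}(\mathcal A)$ on $\mathscr C$ reduces to model checking directed separator logic on $\mathscr C^{\mathcal A}=\{G^{\mathcal A}:G\in\mathscr C\}$. The first logic is monadically dependent on $\mathscr C$ if and only if the second is on $\mathscr C^{\mathcal A}$. If $\mathscr C$ is weakly sparse, then so is $\mathscr C^{\mathcal A}$.*

*Proof.* Formulas about $G$ translate to $G^{\mathcal A}$, since deleting a vertex amounts to deleting its fibre. Conversely, formulas about a colouring of $G^{\mathcal A}$ translate to a colouring of $G$ by distinguishing cases on the states. The only point to check is an atom that deletes $k$ nodes. A shortest path visits the fibres of these nodes at most $k|Q|$ times, and the stretches between visits are described by edges and atoms of $\mathrm{FO+reach}(\mathcal A)$.

The two translations preserve dependence. Finally, a $K_{2s|Q|,2s|Q|}$ in $G^{\mathcal A}$ projects to a graph containing $K_{s,s}$. ∎

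### 4.1 Locality of directed separator logic

**Definition 4.2.** A *link system* on $V$ is a set of triples $(x,I,y)$ with $x,y\in I\subseteq V$ that is closed under reversal and contains all $(x,\{x\},x)$. We call $x,y$ the *ends* of the link and often identify the link with $I$. An *$r$-route* is a sequence of at most $r$ links with matching ends, which we identify with their union. A link or route is *$S$-free* if it is disjoint from $S$. The graph $L_S$ on $V$ joins the ends of every $S$-free link.

The *$K$-links* of a network, with ends $x$ and $y$, are

- the set $\{x,y\}$, if $x$ and $y$ are equal or adjacent, and
- the sets $R^+(x,Z)\cap R^-(y,Z')$, where $|Z|,|Z'|\le K$ and $y\in R^+(x,Z\cup Z')$,

together with their reversals. Every $K$-link contains a path between its ends.

The graph $L_S$ will play the role of the Gaifman graph. The vertices of $S$ are isolated in it.

A *$k$-atom* is an atomic formula that deletes at most $k$ vertices. The *$(j,k)$-type* of a tuple *over $P$ in $U$* is the set of formulas it satisfies that are built from $k$-atoms, have quantifier rank at most $j$, have parameters from $P$, and quantify over $U$. For $j=0$ we speak of the *atomic $k$-type*.

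Let $\Pi_k(S)$ be the set of partitions $(S^+,S^0,S^-)$ of $S$ such that $|S^0|\le k$ and $S^+=R^+(x,Z)\cap S$ for some $x$ and some $Z$ with $|Z|\le k$.

**Lemma 4.3.** *Let $K\ge3k+4$, and let $A,B$ be vertex sets at distance at least 4 in the graph $L_S$ of $K$-links. There is a set $T\supseteq S$ with $|T|\le|S|+k|\Pi_k(S)|$ such that tuples from $A$ with the same atomic $2k$-type over $T$ have the same atomic $k$-type over $B$. Given $\Pi_k(S)$, it can be computed in time $|\Pi_k(S)|\,\mathrm{poly}(n)$.*

*Proof.* Put $A'=A\setminus S$ and $B'=B\setminus S$, and let $\pi=(S^+,S^0,S^-)$ be a partition of $S$. A triple $(X,Y,Z)$ of subsets of $A'\cup B'$ *respects* $\pi$ if no directed path from $X\cup S^+$ to $Y\cup S^-$ avoids $Z\cup S^0$. The *hybrid* of two triples agrees with the first on $A'$ and with the second on $B'$.

**Claim.** Suppose that two triples respect $\pi$, and that the set $W$ consisting of $S^0$ and all their vertices has size at most $K$. Then their hybrid respects $\pi$.

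*Proof of the claim.* Let the triples be $(X_i,Y_i,Z_i)$, $i=1,2$, with hybrid $(X,Y,Z)$. Let $R_i$ be the set reachable from $X_i\cup S^+$ while avoiding $Z_i\cup S^0$. Then $R_i\cap S=S^+$ and $R_i\cap Y_i=\emptyset$. Call the vertices of $(A'\cap R_1)\cup(B'\cap R_2)\cup S^+$ *good*. No good vertex lies in $Y\cup S^-$.

Take a path that starts in $X\cup S^+$ and avoids $Z\cup S^0$. We show that all its vertices in $W\cup S$ are good. The first one is. Let $u,v$ be consecutive such vertices, with $u$ good.

If $u,v\in A'\cup S$, then $u\in R_1$ and the subpath avoids $Z_1\cup S^0$. So $v\in R_1$, and $v$ is good. The case $u,v\in B'\cup S$ is symmetric.

By symmetry it remains to treat $u\in A'$ and $v\in B'$. They are not adjacent, so the subpath has a first inner vertex $u'$ and a last inner vertex $v'$. The set $R^+(u',W)\cap R^-(v',W)$ is a $K$-link. It contains some $s\in S$, since otherwise $u,u',v',v$ would show that $A$ and $B$ have distance at most 3. Now $u\in R_1$ gives $s\in R_1\cap S=S^+\subseteq R_2$. Hence $v'\in R_2$ and $v\in R_2$. ◁

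For each $\pi\in\Pi_k(S)$ choose, if one exists, a set $Z_\pi\subseteq A'\cup B'$ of size at most $k$ such that $(\emptyset,\emptyset,Z_\pi)$ respects $\pi$. This is a minimum cut computation. Let $T$ be the union of $S$ and these sets.

Let $\bar a,\bar a'$ be tuples from $A$ with the same atomic $2k$-type over $T$. They agree on their entries in $S$, and there is no edge between $A'$ and $B'$. So only reachability atoms need attention.

Suppose that $\mathrm{reach}(x,y,Z)$ is false, where $|Z|\le k$ and the arguments come from $\bar a$ and $B$. Define $\pi$ by $S^+=R^+(x,Z)\cap S$ and $S^0=Z\cap S$. Then $\tau=(\{x\}\setminus S,\{y\}\setminus S,Z\setminus S)$ respects $\pi$. In particular, $Z_\pi$ exists.

By the claim, the hybrid $\sigma$ of $\tau$ and $(\emptyset,\emptyset,Z_\pi)$ respects $\pi$. This statement is a conjunction of negated $2k$-atoms about $\bar a$ and $T$. So the triple $\sigma'$ obtained by substituting $\bar a'$ for $\bar a$ also respects $\pi$. By the claim again, so does the hybrid of $\sigma'$ and $\tau$. In both applications $|W|\le3k+4$.

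The last hybrid is $\tau$ with $\bar a'$ in place of $\bar a$. If $x\in S$ then $x\in S^+\cup S^0$, and if $y\in S$ then $y\in S^-\cup S^0$. Hence the atom is false for $\bar a'$ as well. The converse is symmetric. ∎

We now pass to quantified formulas. Let $K\ge3k+4$ and $r\ge(k+2)2^q$. Given $A$ and $S$, let $B_i$ be the set of vertices at distance at most $3i$ from $A$ in $L_S$, for $0\le i\le r$. Let $T$ be the union of the sets that Lemma 4.3 provides for the pairs $(B_i,V\setminus B_{i+1})$, $i<r$.

For $j\le q$ and $P,U\subseteq V$, the *local type* of $a\in A$ is its $(j,2k)$-type over $(P\cap B_r)\cup T$ in $U\cap B_r$, with $B_0,\dots,B_r$ as additional colours.

**Lemma 4.4.** *Vertices $a,a'\in A$ with the same local type have the same $(j,k)$-type over $P$ in $U$.*

*Proof.* Duplicator has a winning strategy in the $j$-round Ehrenfeucht–Fraïssé game for the local types. In the game on $U$ she maintains numbers $i$ and $g$ with $i+g\le r$, initially $0$ and $(k+2)2^q$. Every pair of pebbles is of one of two kinds:

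- *inner*: both lie in $B_i$, and the pair follows the local strategy;
- *outer*: both lie on the same vertex, outside $B_{i+g}$.

The pair $(a,a')$ is inner. If Spoiler plays in $B_{i+g/2}$, she answers by the local strategy and increases $i$ by $g/2$. The colours keep her answer in this set. Otherwise she plays the same vertex. In both cases she then halves $g$.

At the end $g\ge k+2$. Consider a $k$-atom that involves an inner pebble. It has at most $k+1$ parameters, so none of them lies in $B_{l+1}\setminus B_l$ for some $l$ with $i\le l<i+g$. Its arguments in $B_l$ have the same atomic $2k$-type over $T$ on both sides. Its other arguments lie outside $B_{l+1}$ and are identical on both sides. By Lemma 4.3 the atom has the same truth value on both sides. This is trivial for atoms without inner pebbles. ∎

### 4.2 Separability and monadic dependence

**Definition 4.5.** A class of link systems is *separable* if there is $C$ such that for every $r$ there is $c$ with the following property. For every system in the class, every probability measure $\mu$ on its vertices and every $\varepsilon\in(0,1)$, there is a set $S$ with $|S|\le c\,\varepsilon^{-C}$ such that two independent $\mu$-random vertices are joined by an $S$-free $r$-route with probability at most $\varepsilon$.

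A class of networks is *separable* if, for every $K$, its systems of $K$-links are.

It is essential for the algorithm that $C$ does not depend on $r$.

We first give a general criterion. Fix a symmetric relation "touch" on links. The empty set touches nothing, and two collections of links touch if some of their members do.

Let $F_t$ be $K_t$ with every edge subdivided three times. A *$t$-pattern of $r$-routes* maps the vertices of $F_t$ to $V$ and assigns to each edge an $r$-route between the images of its ends, so that the routes of disjoint edges do not touch.

For branch vertices $a,b$ of a pattern, let $X_a$ be the union of the routes of the edges at $a$. Let $M_{ab}$ be the union of the two middle routes between $a$ and $b$. Distinct sets $X_a$ do not touch, distinct sets $M_{ab}$ do not touch, and $M_{ab}$ touches no $X_c$ with $c\notin\{a,b\}$.

**Lemma 4.6.** *A class of link systems is separable if the following conditions hold.*

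1. *The links have bounded VC-dimension.*
2. *There is $d$ such that, whenever two independent random links (possibly empty) touch with probability $\eta$, some vertex belongs to one of them with probability at least $(\eta/2)^d$.*
3. *For every $r$ there is $t$ such that no system in the class has a $t$-pattern of $r$-routes.*

*Proof.* Fix $r,t,\mu,\varepsilon$. The constants $c_i$ below may depend on the class and on $r$. Let $\Gamma$ be a set of ordered pairs with $\mu^2(\Gamma)\ge\varepsilon$, and give each pair in $\Gamma$ a probability distribution on $r$-routes joining it. Let $P$ be the random route of a $\mu^2$-random pair, with $P=\emptyset$ if the pair is not in $\Gamma$. Let $\eta$ be the probability that two independent copies of $P$ touch.

The graph $F_t$ is bipartite, and all vertices on one side have degree 2. So every graph with $M$ vertices and $c_1M^{3/2}$ edges contains it [1]. For $M=\lceil c_2/\varepsilon^2\rceil$, every bipartite graph with $M+M$ vertices and $\varepsilon M^2/2$ edges therefore contains $F_t$.

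Sample $u_1,\dots,u_M,v_1,\dots,v_M$ from $\mu$, and then sample routes independently for the pairs $(u_i,v_j)\in\Gamma$. With probability at least $\varepsilon/2$ there are at least $\varepsilon M^2/2$ such index pairs. As there is no $t$-pattern, the routes of some $(i,j)$ and $(i',j')$ with $i\ne i'$ and $j\ne j'$ must then touch. These routes are independent copies of $P$. Hence $M^4\eta\ge\varepsilon/2$, that is, $\eta\ge\varepsilon^9/c_3$.

For some positions in the two routes, the links at these positions touch with probability at least $\eta/r^2$. By condition 2, some vertex belongs to $P$ with probability at least $\gamma=\varepsilon^{9d}/c_4$.

Consider the game in which one player chooses a route for each pair in $\Gamma$ and the other chooses a vertex. The payoff is the measure of the pairs whose route contains the vertex. We have shown that its value is at least $\gamma$. By the minimax theorem there is a probability measure $\sigma$ on vertices with
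$$\sum_{(u,v)\in\Gamma}\mu(u)\mu(v)\,\min\{\sigma(R):R\text{ is an }r\text{-route from }u\text{ to }v\}\ \ge\ \gamma .$$
So the minimum is at least $\gamma/2$ for a set of pairs of measure at least $\gamma/2$. A $\gamma/(2r)$-net for the links, with respect to $\sigma$, meets every $r$-route of each of these pairs. It has size $O(r^2\gamma^{-2})$.

Start with $S=\emptyset$. As long as the pairs joined by $S$-free $r$-routes have measure above $\varepsilon$, take them as $\Gamma$ and add such a net to $S$. This stops after at most $2/\gamma$ rounds. So we may take $C=27d$. ∎

**Theorem 4.7.** *Directed separator logic is monadically dependent on every separable class of networks. For weakly sparse classes the converse holds as well.*

*Proof.* **Separability implies dependence.** By Fact 2.3 it suffices to treat a formula $\varphi(x,\bar y)$, say of rank $q$ with $k$-atoms and $\bar y$ nonempty. Put $t=|\bar y|+1$, $K=3k+4$ and $r=(k+2)2^q$. Suppose that $\varphi$ shatters a large set $X$.

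Apply separability to the uniform measure on $X$, to $6r$-routes and to $\varepsilon=1/(2t)$. We obtain a set $S$ whose size is bounded independently of $X$. The pairs of $X$ at distance more than $6r$ in $L_S$ form a graph of density at least $1-1/(2t)-o(1)$. By the Erdős–Stone theorem, $X$ contains large sets $A_1,\dots,A_t$ at pairwise distance more than $6r$.

Consider the local types for $A_i$, with $j=q$, $P=\emptyset$ and $U=V$. Their number is bounded in terms of $|S|$ and $\varphi$. So $A_i$ contains distinct vertices $a_i,a_i'$ with the same local type.

The sets $B_r$ belonging to different $A_i$ are disjoint, so every tuple $\bar b$ misses one of them. For that $i$, Lemma 4.4 gives $\varphi(a_i,\bar b)\leftrightarrow\varphi(a'_i,\bar b)$. Hence no $\bar b$ cuts $\{a_1,\dots,a_t\}$ out of $X$, a contradiction.

**Dependence implies separability.** Let the class exclude $K_{s,s}$, and fix $K$. Say that $I$ and $I'$ touch if $I\cap N[I']\ne\emptyset$. We verify the conditions of Lemma 4.6. The $K$-links are uniformly definable with parameters, which gives condition 1.

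For condition 3, take a $t$-pattern and any graph $H$ on its branch vertices. Use colours for $Y_1=\bigcup_aX_a$ and $Y_2=\bigcup_{ab\in E(H)}M_{ab}$. Let $\psi(x,y)$ say that $x$ and $y$ are joined by the concatenation of an $r$-route inside $Y_1$, a $2r$-route inside $Y_2$, and an $r$-route inside $Y_1$.

Every route contains a path between its ends. So the ends of a route inside $Y_1$ lie in the same $X_a$, and the ends of a route inside $Y_2$ lie in the same $M_{ab}$. Hence $\psi$ defines $H$ on distinct branch vertices. As $\psi$ is dependent, $t$ is bounded in terms of $r$.

For condition 2 we use the following claim, in which each of $X,Y$ is a random link, the closed neighbourhood of a random link, or empty.

**Claim.** There is $l$ such that the following holds with $g(\eta)=\eta^{l^2}/(4l^3)$. Let $X,Y$ be independent and $\eta>0$. Call $z$ *light* if $\Pr[z\in X]\le g(\eta)$ and $\Pr[z\in Y]\le g(\eta)$. Then $X\cap Y$ contains a light vertex with probability less than $\eta$.

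*Proof of the claim.* Otherwise take independent copies $X_1,\dots,X_l,Y_1,\dots,Y_l$. By Jensen's inequality, with probability at least $\eta^{l^2}$ every $X_i\cap Y_j$ contains a light vertex. Let $z_{ij}$ be the first one. The probability that some $z_{ij}$ lies in a copy other than $X_i$ and $Y_j$ is at most $2l^3g(\eta)<\eta^{l^2}$.

So in some outcome each $z_{ij}$ lies in $X_i$ and $Y_j$ only. By colouring a subset of the $z_{ij}$, the formula "$X\cap Y$ contains a coloured vertex" defines any bipartite graph between the parameter tuples of the $X_i$ and the $Y_j$. This is impossible for large $l$. ◁

Let $I,I'$ be independent random links that touch with probability $\eta$. Suppose that each vertex belongs to either of them with probability at most $\gamma$. Put $\eta_1=\eta\,g(\eta/2)/2$ and $\eta_2=\eta_1\,g(\eta_1/2)/2$, and assume $\gamma\le g(\eta_1/2)$, which is at most $g(\eta/2)$.

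Call $x$ *popular* if $\Pr[x\in N[I']]>g(\eta/2)$. By the claim for $I$ and $N[I']$, the link $I$ contains a popular vertex with probability at least $\eta/2$. Let $J$ be the singleton of its first popular vertex, or empty if there is none. Then $J$ touches $I'$ with probability at least $\eta_1$.

Repeat this step with $(I',J)$ in place of $(I,I')$. We obtain $J'\subseteq I'$ with $|J'|\le1$ that touches $J$ with probability at least $\eta_2$. Take $s$ independent copies each of $J$ and $J'$. All $s^2$ pairs touch with probability at least $\eta_2^{s^2}$, while two of the vertices coincide with probability at most $2s^2\gamma$. As there is no $K_{s,s}$, we get $\gamma\ge\eta_2^{s^2}/(2s^2)$.

Whether or not our assumption on $\gamma$ holds, $\gamma$ is thus at least a fixed power of $\eta/2$. This is condition 2. ∎

### 4.3 Model checking directed separator logic

**Theorem 4.8.** *Model checking directed separator logic is FPT on every separable class of networks.*

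Theorem 3.6 follows from this, Theorem 4.7 and Lemma 4.1.

For the proof, fix a separable class. The logic is monadically dependent on it by Theorem 4.7. Fix a sentence $\varphi$ of rank $q\ge1$ with $k$-atoms, $k\ge1$, and put
$$K=3\cdot2^qk+4,\qquad r=(2^qk+2)2^q .$$
All links are $K$-links, and the input has $n\ge2$ vertices.

The letter $d$ denotes an exponent that may grow from line to line and depends only on the class and on $\varphi$. Constants in $O(\cdot)$ may also depend on the integers $\rho$ and $t$ below, but $d$ never does.

**Lemma 4.9.** *Given $X\subseteq V$, the following can be computed in time $O((|X|+2)^d)\,\mathrm{poly}(n)$:*

- *the graph $L_X$, with an $X$-free link for each edge;*
- *the sets $\Pi_{k'}(X)$ for $k'\le K$, which have size at most $(|X|+2)^d$;*
- *the traces on $X$ of a fixed set system of bounded VC-dimension that contains all links.*

*Proof.* By dependence, the sets $R^+(x,Z)$ with $|Z|\le K$ have at most $(|X|+2)^d$ traces on $X$. For each $x$ we compute a list of such sets, so that every $R^+(x,Z)$ is contained in a listed set with the same trace.

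We add the elements of $X$ one at a time. Each old trace gives two candidates $X'$ for a new trace. For each candidate with $x\notin X\setminus X'$, we apply Fact 2.2(1) with $Y=X\setminus X'$ and keep the resulting sets whose trace is $X'$. We also list the empty set. If $R^+(x,Z)$ is nonempty and has trace $X'$, then the set that dominates it has trace $X'$ too. The same procedure works for $R^-$ and for smaller bounds than $K$.

This gives $\Pi_{k'}(X)$. Enlarging the two sets that define a link, without changing their traces, preserves being an $X$-free link. So $L_X$ can be read from the lists. As the set system we take all intersections $R^+(x,Z)\cap R^-(y,Z')$ with $|Z|,|Z'|\le K$, and all sets of size at most 2. ∎

**Lemma 4.10.** *Fix $\rho$. Given a nonempty $U\subseteq V$ and $m\ge2$, one can compute in time $O(m^d)\,\mathrm{poly}(n)$ a set $S$ of size $O(m^d)$ such that every ball of radius $\rho$ in $L_S$ contains at most $\max(1,|U|/m)$ vertices of $U$.*

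*Proof.* Call a pair in $U^2$ *$S$-close* if it is joined by an $S$-free $2\rho$-route. It suffices to find $S$ with at most $|U|^2/m^2$ close pairs. Indeed, a ball centred in $S$ is a singleton, and in any other ball all pairs of vertices of $U$ are close.

By separability, there is $s=O(m^d)$ such that some set $S^*$ of size at most $s$ has at most $|U|^2/(2m^2)$ close pairs. Give every vertex weight 1, and repeat the following.

1. Compute a $1/(8\rho s)$-net $S$ for the links with respect to the normalized weights, using Fact 2.1 and Lemma 4.9.
2. If there are at most $|U|^2/m^2$ close pairs, return $S$.
3. Otherwise choose an $S$-free $2\rho$-route for every close pair. Multiply the weight of each vertex $v$ by $1+f(v)$, where $f(v)$ is the fraction of the chosen routes that contain $v$.

Each chosen route has at most a $1/(4s)$ fraction of the weight. So the total weight grows by a factor of at most $1+1/(4s)$ per round. At least half of the chosen routes meet $S^*$, so the product of the weights in $S^*$ grows by a factor of at least $3/2$. After $i$ rounds we have $(3/2)^i\le n^se^{i/4}$. Hence $i\le7s\ln n$. ∎

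**Lemma 4.11.** *Fix a multiple $t$ of $q$, and put $m=\lceil n^{1/t}\rceil$. Given $U\subseteq V$, one can compute in time $O(m^d)\,\mathrm{poly}(n)$ a partition of $U$ into $O(n^{2/q})$ sets $A$, each with a set $S$ of size $O(m^d)$, such that at most $\max(1,|U|/n^{1/q})$ vertices of $U$ are within distance $3r$ of $A$ in $L_S$.*

*Proof.* Start with the pair $(A,S)=(U,\emptyset)$, and refine all pairs $t/q$ times as follows.

Let $U'$ be the set of vertices of $U$ within distance $3r$ of $A$ in $L_S$. Put $\rho_i=3^{i+1}r$. Apply Lemma 4.10 to $U'$ with radius $\rho_t$, and add the result to $S$. This only shrinks balls.

For $u\in A$, let $b_i(u)$ be the number of vertices of $U'$ in the $\rho_i$-ball around $u$ in the new graph $L_S$. Then
$$1\le b_0(u)\le b_t(u)\le\lambda:=\max(1,|U'|/m)\le m^t .$$
So we can give $u$ an index $i<t$ with $b_{i+1}(u)\le m\,b_i(u)$.

For each $i$, choose a maximal set of *centres* of index $i$ whose $\rho_i$-balls are pairwise disjoint. Assign every vertex of index $i$ to a centre of index $i$ within distance $2\rho_i$. The $3r$-neighbourhood of the cluster of a centre $u$ then lies in the $\rho_{i+1}$-ball around $u$.

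Give this cluster the size $b_{i+1}(u)\le\lambda$. By disjointness, the sizes sum to at most $tm|U'|$. We can therefore pack the clusters greedily into at most $2tm^2+1$ bins of capacity $\lambda$. The union of each bin, together with the enlarged $S$, is a new pair. Its $3r$-neighbourhood meets $U$ only inside $U'$, and hence in at most $\lambda$ vertices.

After $t/q$ rounds there are $O(m^{2t/q})=O(n^{2/q})$ pairs, and the bound on the neighbourhoods is $\max(1,|U|/m^{t/q})$. ∎

The last ingredient is the type-counting bound of [13]. We include a proof for our signature.

**Lemma 4.12.** *Consider colourings with at most $q(r+1)$ additional colours. For $j\le q$, $k'\le K$ and $P,U\subseteq V$, the vertices have at most $(|P|+2)^d$ different $(j,k')$-types over $P$ in $U$.*

*Proof.* Using colours for $P$ and $U$, a fixed formula $\theta_j(\bar x,\bar x')$ says that two tuples of a given length have the same $(j,k')$-type. For $j=0$ it quantifies over at most $k'+2$ elements of $P$. For $j>0$ it adds the back-and-forth condition.

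We prove a polynomial bound for tuples of every fixed length, by induction on $j$. For $j=0$, apply the Sauer–Shelah lemma to each atom. For the step, choose representatives $\bar b_1,\dots,\bar b_M$ of the rank-$j$ types of tuples that are longer by one. The rank-$(j+1)$ type of $\bar x$ is determined by its atomic type and by the set of those $\bar b_i$ with $\exists y\in U\ \theta_j(\bar xy,\bar b_i)$. This formula is dependent, so the number of such sets is polynomial in $M$. ∎

*Proof of Theorem 4.8.* For $j>0$, we represent the rank-$j$ type of a tuple by its atomic type and the set of rank-$(j-1)$ types of its extensions by one vertex of $U$.

The procedure $\mathrm{Types}(i,U,P,j)$ computes, for all $a\in U$, the $(j,2^ik)$-type of $a$ over $P$ in $U$, with respect to the current colours. If $|U|\le1$, it does so from the definition. Otherwise it applies Lemma 4.11 and treats each pair $(A,S)$ as follows.

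1. Compute $B_0,\dots,B_r$ and $T$ as before Lemma 4.4, with $2^ik$ in place of $k$.
2. Call $\mathrm{Types}(i+1,\,U\cap B_r,\,(P\cap B_r)\cup T,\,j)$ with the additional colours $B_0,\dots,B_r$. This gives the local types of the vertices of $A$.
3. For each local type that occurs in $A$, choose one vertex $a$. Compute its atomic type by graph search. If $j>0$, complete its type by calling $\mathrm{Types}(i,U,P\cup\{a\},j-1)$.
4. Assign this type to all vertices of $A$ with the same local type.

The procedure is correct by Lemma 4.4. The call $\mathrm{Types}(0,V,\emptyset,q-1)$ determines whether $\varphi$ holds.

At level $i$ we have $|U|\le\max(1,n^{1-i/q})$, so $i\le q$. Hence the recursion has depth at most $2q$ and adds at most $q(r+1)$ colours. By Lemmas 4.3 and 4.9, every parameter set has size $O(m^d)$. So there are $O(m^d)$ atoms to evaluate for each vertex, and by Lemma 4.12 there are $O(m^d)$ types in each call.

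Since $d$ does not depend on $t$, we may now choose $t\ge qd$, so that $m^d=O(n^{1/q})$. Each call makes $O(n^{3/q})$ further calls, which gives $O(n^6)$ calls in total. Each type has a representation of size $O(n^2)$, and the remaining work in each call is $O(\mathrm{poly}(n))$.

The algorithm uses finitely many constants that depend on the class and on $\varphi$. Lemma 4.4 holds for every $S$, so for any values of these constants the answer is correct if the algorithm halts. Running it for all values in parallel, with geometrically decreasing shares of time, gives one algorithm for all $\varphi$. ∎

**Remark 4.13.** If the constants in Definition 4.5 are computable, then so is the dependence on $\varphi$. Only Fact 2.3 needs a comment. The computable bounds for formulas $\varphi(x,\bar y)$ form a recursive set of first-order axioms. By Fact 2.3 and compactness, these axioms imply a bound for every formula, and such a bound can be found by proof search.

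## 5 Excluded minors and topological minors

It remains to prove separability in rows 2 and 3. We first use retraceability to replace directed reachability by strong connectivity.

**Lemma 5.1.** *If $\mathcal A$ is retraceable, then there is $c$ such that every run in every $\Sigma$-graph visits at most $c$ strong components.*

*Proof.* Suppose that a run visits very many strong components. By Ramsey's theorem, it visits nodes $\alpha_0,\dots,\alpha_3$ in this order, in distinct components and with the same state $p$, such that the words $w_{ij}$ read from $\alpha_i$ to $\alpha_j$ all have the same behaviour. This behaviour is idempotent, since $w_{02}=w_{01}w_{12}$.

Put $w=w_{01}$. By retraceability, for some $l\ge1$ the path $w^l\cdot w\cdot w^l$ has a run from the end of its middle factor to the start of that factor, from state $p$ to state $p$. The three factors have the same behaviour as $w_{01},w_{12},w_{23}$. So the path $w_{01}w_{12}w_{23}$ has such a run too. Mapping this path back along the original walk shows that $\alpha_2$ reaches $\alpha_1$, a contradiction. ∎

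A *$K$-piece* of $G$ is a single vertex, the two ends of an edge, or an island of $G-Z$ for some $Z$ with $|Z|\le K$. The pieces form a link system, in which any two vertices of a piece may serve as its ends. Every piece is connected.

**Lemma 5.2.** *Let $\mathcal A$ be retraceable. If the systems of $K$-pieces of $\mathscr C$ are separable for every $K\ge1$, then $\mathscr C^{\mathcal A}$ is separable.*

*Proof.* Let $S\subseteq V(G)$, and let $I$ be a $K$-link of $G^{\mathcal A}$ that avoids $S\times Q$. We show that the projections of its ends are joined by an $S$-free route of boundedly many $2K$-pieces. The lemma follows by projecting the measure and using $S\times Q$.

The statement is clear for links given by equal or adjacent nodes. So let $I=R^+(\alpha,Z)\cap R^-(\beta,Z')$. Take a path from $\alpha$ to $\beta$ that avoids $Z\cup Z'$, and let $Z_0$ be the projection of $Z\cup Z'$.

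The path has at most $2K|Q|$ nodes over $Z_0$. Each remaining subpath visits at most $c$ strong components of $(G-Z_0)\times\mathcal A$, by Lemma 5.1. Every such component meets the path and avoids $Z\cup Z'$, so it is contained in $I$. Its island is therefore $S$-free. These islands and the remaining arcs of the path give the route. ∎

**Lemma 5.3.** *If $\mathcal A$ is laminar, then the systems of $K$-pieces of $K_h$-minor-free $\Sigma$-graphs are separable.*

*Proof.* We apply Lemma 4.6, where touching means intersecting.

The trace of an island on $X$ is determined by the trace on $X\times Q$ of a strong component after at most $K|Q|$ node deletions. By Fact 2.2(2), the number of traces is polynomial in $|X|$. This gives condition 1.

For condition 2, give each piece at most $K+2$ *pins*. The pins of a vertex or an edge are its vertices. The pins of an island of $G-Z$ are the vertices of $Z$ and one vertex of the island. We claim that if two pieces intersect, then one of them contains a pin of the other.

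This is clear unless both are islands, say $I$ of $G-Z$ and $I'$ of $G-Z'$. If $I$ avoids $Z'$ and $I'$ avoids $Z$, then both are islands of $G-(Z\cup Z')$. By laminarity they are nested, and the larger contains a pin of the smaller. This proves the claim. Consequently, if two independent random pieces intersect with probability $\eta$, some vertex belongs to one of them with probability at least $\eta/(2K+4)$.

For condition 3, consider an $h$-pattern. The sets $X_a$ are connected and pairwise disjoint, and so are the sets $M_{ab}$. Each $M_{ab}$ meets $X_a$ and $X_b$ and no other $X_c$. This gives a $K_h$-minor. ∎

For topological minors we use two known results. First, every graph has a rooted tree decomposition with adhesions of size at most $K$ in which every bag is *unbreakable*: in each separation of order at most $K$, one side contains at most $K$ vertices of the bag [11].

Second, graphs that exclude a fixed topological minor have bounded weak colouring numbers, with computable bounds [17]. That is, for every $\rho$ there is $w$ such that each of these graphs has a vertex order in which every vertex weakly $\rho$-reaches at most $w$ vertices. Here $u$ *weakly $\rho$-reaches* $v$ if $v$ is the least vertex of some $u$–$v$ path of length at most $\rho$.

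**Lemma 5.4.** *If $\mathcal A$ is spanning, then the systems of $K$-pieces of $\Sigma$-graphs without a topological $K_h$-minor are separable.*

*Proof.* Fix $r$, $\mu$ and $\varepsilon$, and let $\delta>0$ be chosen below. Take a tree decomposition as above, and put the measure of each vertex on the topmost node whose bag contains it.

Select $O(1/\delta)$ nodes, closed under least common ancestors, so that every remaining subtree has measure at most $\delta$. Every such subtree is adjacent to at most two selected nodes. Let $X$ be the union of the selected bags. Then each component of $G-X$ has measure at most $\delta$ and at most $2K$ neighbours.

Contract these components to obtain $G'$, with the induced measure. The graph $G'$ excludes $K_{h'}$ as a topological minor, where $h'=\max(h,2K+2)$. Indeed, contracted vertices have too small a degree to be branch vertices, and paths through them lift to $G$.

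For each selected node, put into $S_0$ the adhesion to its parent and $K+1$ vertices of its bag, or the whole bag if it is smaller. Let $I$ be an $S_0$-free piece that is not a vertex or an edge. Since $\mathcal A$ is spanning, $I$ is a component of $G-Z$ with $|Z|\le K$.

As $I$ is connected and avoids the chosen adhesions, it meets at most one selected bag. By unbreakability, applied to the separation $(N[I],V\setminus I)$, it has at most $K$ vertices in that bag. Contracted vertices are pairwise nonadjacent. So the image in $G'$ of any $S_0$-free piece induces a graph of diameter at most $2K$.

Take an order of $G'$ for $\rho=2Kr$, with bound $w$, and put $\delta=\varepsilon/w$. Let $S'$ be the set of vertices that are weakly $\rho$-reached from a set of measure more than $\delta$. Then $|S'|\le w/\delta$. Any two vertices at distance at most $\rho$ in $G'-S'$ weakly $\rho$-reach a common vertex outside $S'$. Hence every $\rho$-ball of $G'-S'$ has measure at most $w\delta=\varepsilon$.

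Let $S$ consist of $S_0$, the vertices of $S'\cap X$, and the neighbours of the contracted vertices in $S'$. Then $|S|=O(1/\varepsilon)$. If an $S$-free route meets a component whose contraction belongs to $S'$, then it lies inside that component. Otherwise the ends of an $S$-free $r$-route have distance at most $\rho$ in $G'-S'$. Thus, for every $u$, the vertices joined to $u$ by $S$-free $r$-routes have measure at most $\varepsilon$. So we may take $C=1$. ∎

*Proof of Theorem 3.5.* The lower bounds are Lemma 3.7, and decidability is Lemma 3.8. If $\mathcal A$ is acyclic, then runs have length less than $|Q|$, the logic collapses to FO, and [15] applies. For every $\mathcal A$ the logic is contained in MSO, so [10] gives row 4.

In rows 2 and 3 the product networks are separable, by Lemma 5.2 together with Lemma 5.4 or Lemma 5.3. All constants are computable. Lemma 4.1, Theorem 4.8 and Remark 4.13 give the algorithm. ∎

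A minor-closed class of unbounded treewidth contains all planar graphs, so the classification is exact for such classes.

**Corollary 5.5.** *Assume $\mathrm{FPT}\ne\mathrm{AW}[\star]$, and let $\mathscr C$ be a proper minor-closed class. Model checking $\mathrm{FO+reach}(\mathcal A)$ is FPT on $\mathscr C$ if and only if $\mathscr C$ has bounded treewidth or $\mathcal A$ is retraceable and laminar.*

## 6 Conclusion

We classified the extensions of first-order logic by the reachability predicates of a finite automaton under vertex deletions. Parity and group labels can be added to separator logic on all classes that exclude a topological minor. Retraceable laminar automata can be added on all classes that exclude a minor, and every other automaton is already hard on planar graphs. The positive results follow from one theorem, which derives tractability from monadic dependence on weakly sparse classes.

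Our logic has a predicate for every pair of states. If only the predicates of a single regular language are available, the upper bounds still apply, but our lower bounds may fail. A classification of single languages remains open. It would also be interesting to remove weak sparsity from Theorem 3.6. Finally, we have not optimized the polynomial in the running time, and we do not know whether it can be made almost linear.

## References

[1] N. Alon, M. Krivelevich, B. Sudakov. Turán numbers of bipartite graphs and related Ramsey-type questions. *Combin. Probab. Comput.* 12, 2003.

[2] A. Anand, E. Lee, J. Li, T. Saranurak. All-subsets important separators with applications to sample sets, balanced separators and vertex sparsifiers in directed graphs. arXiv:2504.20027, 2025.

[3] B. Awerbuch, D. Peleg. Sparse partitions. *FOCS*, 1990.

[4] P. Biswal, J. R. Lee, S. Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. *J. ACM* 57, 2010.

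[5] M. Bojańczyk. Separator logic and star-free expressions for graphs. arXiv:2107.13953, 2021.

[6] É. Bonnet, S. Braunfeld, I. Eleftheriadis, C. Geniet, N. Mählmann, Mi. Pilipczuk, W. Przybyszewski, S. Toruńczyk. Separability properties of monadically dependent graph classes. *ICALP*, 2025.

[7] H. Brönnimann, B. Chazelle, J. Matoušek. Product range spaces, sensitive sampling, and derandomization. *SIAM J. Comput.* 28, 1999.

[8] H. Brönnimann, M. T. Goodrich. Almost optimal set covers in finite VC-dimension. *Discrete Comput. Geom.* 14, 1995.

[9] R. Chitnis, M. Cygan, M. Hajiaghayi, D. Marx. Directed subset feedback vertex set is fixed-parameter tractable. *ACM Trans. Algorithms* 11, 2015.

[10] B. Courcelle. The monadic second-order logic of graphs I. *Inform. Comput.* 85, 1990.

[11] M. Cygan, P. Komosa, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Trans. Algorithms* 17, 2021.

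[12] R. G. Downey, M. R. Fellows, U. Taylor. The parameterized complexity of relational database queries and an improved characterization of W[1]. *DMTCS*, 1996.

[13] J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

[14] P. A. Golovach, G. Stamoulis, D. M. Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. *SODA*, 2023.

[15] M. Grohe, S. Kreutzer, S. Siebertz. Deciding first-order properties of nowhere dense graphs. *J. ACM* 64, 2017.

[16] T. Korhonen, D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. *SODA*, 2024.

[17] S. Kreutzer, Mi. Pilipczuk, R. Rabinovich, S. Siebertz. The generalised colouring numbers on classes of bounded expansion. *MFCS*, 2016.

[18] N. Mählmann, P. Ossona de Mendez, N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, A. Vigny. A logic for minor-free graph classes: model checking, dependence, and combinatorial reconfiguration. arXiv:2610.05263, 2026.

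[19] Mi. Pilipczuk, N. Schirrmacher, S. Siebertz, S. Toruńczyk, A. Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. *ICALP*, 2022.

[20] I. Sau, N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, A. Vigny. Model checking for low monodimensionality fragments of CMSO on topological-minor-free graph classes. arXiv:2605.00192, 2026.

[21] N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, A. Vigny. Model checking disjoint-paths logic on topological-minor-free graph classes. *LICS*, 2024.

[22] N. Schirrmacher, S. Siebertz, A. Vigny. First-order logic with connectivity operators. *CSL*, 2022. arXiv:2107.05928.

[23] P. Simon. *A Guide to NIP Theories*. Cambridge University Press, 2015.
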